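\documentclass[10pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{alphThm}{Theorem}
\renewcommand{\thealphThm}{\Alph{alphThm}}
\newtheorem{alphCor}[alphThm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{cons}[subsubsection]{Construction}
\newtheorem{nota}[subsubsection]{Notation}
\newtheorem{recollect}[subsubsection]{Recollections}
\theoremstyle{remark}
\newtheorem{rmk}[subsubsection]{Remark}
\newtheorem{obs}[subsubsection]{Observation}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Kinv}{\mathrm{K}^{\mathrm{inv}}}
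\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TR}{\mathrm{TR}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\tEP}{\widetilde{E}\mathcal{P}}
\newcommand{\susp}{\Sigma^{\infty}_+}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\fib}{fib}

\title{\LARGE The Segal conjecture for the topological cyclic homology and algebraic K-theory of norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite group $G$ and a ring spectrum $R$, the perfect modules over the Hill--Hopkins--Ravenel norm $\N^GR$ have genuine equivariant algebraic K--theory and topological cyclic homology. We prove that the latter satisfies the Segal conjecture whenever $\THH(R)$ is bounded below: its completion at the augmentation ideal of the Burnside ring is the Borel $G$--spectrum associated to $\TC(R^{\otimes G})$. For $p$--groups, this determines the proper Tate construction of $\TC(R^{\otimes G})$. It also solves the homotopy limit problem for the algebraic K--theory of norms under finiteness conditions on $\pi_0R$, in particular for the $p$--complete equivariant sphere spectrum. Along the way, we extend the Segal conjecture for tensor powers to allow a cyclic structure group.
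\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a finite group. A completion theorem for a genuine $G$--spectrum says that its fixed points can be recovered, up to completion, from the underlying spectrum with $G$--action. The deepest classical example is the Segal conjecture for the sphere spectrum, proved by Carlsson \cite{Car84}. By work of Bergsaker--Rognes \cite{BR22} and Nikolaus \cite{Nik26}, it is now known to hold for the norm $\N^GX$ of every bounded below spectrum $X$.

One categorical level higher, algebraic K--theory turns perfect $G$--stable categories into genuine $G$--spectra \cite{BGS20,Hil22}. Hilman \cite{Hil22} constructed multiplicative norms on this functor for $2$--groups, naming completion theorems among the reasons for wanting them, and norms are now available for all finite groups \cite{EH23,CHLL24,HR26}. The completion problem itself is a case of Thomason's homotopy limit problem \cite{Tho83}. As far as we know, it has not been settled in the literature even for the unit of the theory, the category of finite $G$--spectra. In this paper we prove the categorified Segal conjecture for norms in topological cyclic homology, and deduce it for algebraic K--theory in a range of degrees.

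\textbf{Convention:} Categories are $\infty$--categories, ring spectra are $\mathbb{E}_1$--rings, and tensor products of spectra are formed over the sphere. A map is a \emph{$p$--adic equivalence} if it is an equivalence modulo $p$.

\subsection*{The completion theorem}

For a ring $A$ in genuine $G$--spectra and $H\leq G$, let $\Perf_H(A)$ be the category of compact $A$--modules in $\Sp_H$. Under restriction and induction these categories form a Mackey functor. Each of $E=\K,\THH,\TR,\TC$ therefore gives a genuine $G$--spectrum $\underline{E}(A)$ with $\underline{E}(A)^H=E(\Perf_H(A))$. We take $A=\N^GR$, whose underlying ring is $R^{\otimes G}$ with the permutation action. Write $I$ for the augmentation ideal of the Burnside ring.

\begin{alphThm}[See Theorems \ref{thm:main} and \ref{thm:allgroups}]\label{A}
Let $R$ be a ring spectrum with $\THH(R)$ bounded below. For every finite group $G$, the canonical map
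\[\underline{\TC}(\N^GR)^{\wedge}_I\longrightarrow F\big(EG_+,\underline{\TC}(\N^GR)\big)\]
is an equivalence. If $G$ is a $p$--group, then
\[\TC(\Perf_G(\N^GR))\longrightarrow \TC(R^{\otimes G})^{hG}\]
is a $p$--adic equivalence, and so is the corresponding map for $p$--typical $\TR$.
\end{alphThm}

The hypothesis holds for every connective ring spectrum. It also holds when $\Perf(R)$ is the category of perfect complexes on a quasi-compact quasi-separated scheme.

Theorem \ref{A} is not a formal consequence of the Segal conjecture for $\N^G\THH(R)$. Indeed, it is \emph{false} with $\THH$ in place of $\TC$: for $R=\sph$ and $G=C_p$, the geometric fixed points of $\underline{\THH}(\N^GR)$ contain $p-1$ extra copies of $\susp BC_p$. The point is that passing from $\THH$ to $\TC$ creates matching terms on the Borel side. They are visible in the following analogue of the equivalence $X^{\wedge}_p\simeq(X^{\otimes G})^{\tau G}$ of \cite{Nik26}, where $(-)^{\tau G}$ is the proper Tate construction.

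\begin{alphCor}[See Corollary \ref{cor:tate}]\label{B}
Let $R$ be as above and let $G$ be a nontrivial $p$--group. After $p$--completion, $\TC(R^{\otimes G})^{\tau G}$ has a finite filtration whose quotients are $\TC(R)$ and one copy of $\Sigma\THH(R)_{hS^1}$ for each nontrivial character $G\to S^1$.
\end{alphCor}

\subsection*{The homotopy limit problem in algebraic K--theory}

For connective $R$, Theorem \ref{A} and the Dundas--Goodwillie--McCarthy theorem reduce the homotopy limit problem for $\underline{\K}(\N^GR)$ to a question about discrete rings. This gives the following.

\begin{alphThm}[See Theorem \ref{thm:K} and Corollary \ref{cor:sphere}]\label{C}
Let $G$ be a finite $p$--group and $R$ a connective ring spectrum.
\begin{enumerate}
\item If $\pi_0R/p$ is finite, then $\K(\Perf_G((\N^GR)^{\wedge}_p))\to\K((R^{\otimes G})^{\wedge}_p)^{hG}$ is an isomorphism on $\pi_i(-;\Z_p)$ for all $i\geq0$. In particular,
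\[\tau_{\geq0}\,F\big(BG_+,\K(\sph^{\wedge}_p)^{\wedge}_p\big)\simeq\bigoplus_{(H)\leq G}\K\big(\sph^{\wedge}_p[W_GH]\big)^{\wedge}_p.\]
\item If $\pi_0R$ is a finitely generated commutative $\Z/p^m$--algebra of dimension $d$, then $\K(\Perf_G(\N^GR))\to\K(R^{\otimes G})^{hG}$ is an isomorphism on $\pi_i(-;\Z/p)$ for all $i>\max(d|G|,1)$.
\end{enumerate}
\end{alphThm}

The displayed formula has the same shape as Carlsson's formula for the stable cohomotopy of $BG$. Some completeness assumption at $p$ is necessary: for the integral sphere, the comparison fails in arbitrarily high degrees (Remark \ref{rmk:sharp}).

\subsection*{Structure groups and the method of proof}

The layers of the tower defining $\TR(R^{\otimes G})$ are the homotopy orbits $(\THH(R)^{\otimes G})_{hC}$ for cyclic $p$--groups $C$. These are not tensor powers, and homotopy orbits do not commute with homotopy fixed points. We therefore need the following strengthening of the Segal conjecture for norms.

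\begin{alphThm}[See Theorem \ref{thm:structure}]\label{D}
Let $G$ be a nontrivial finite $p$--group, $C$ a cyclic $p$--group and $X$ a bounded below spectrum with $C$--action. Then the natural genuine refinement of $(X^{\otimes G})_{hC}$ is Borel complete modulo $p$.
\end{alphThm}

To compare the two sides of Theorem \ref{A}, we allow coefficients in an $R$--bimodule $M$. Both sides then become towers of polynomial functors of $M$. The towers do not agree stage by stage, but we show that their Goodwillie approximations do. For $R=\sph$ this comes down to counting necklaces. Theorem \ref{D} shows that the Borel side commutes with suitable colimits, and this lets us pass from $\sph$ to an arbitrary $R$.

\medskip
\textbf{Relation to other work.} For trivial $C$, Theorem \ref{D} is the main theorem of \cite{Nik26}, which builds on \cite{LNR12,NS18,BR22}. That paper also reports independent proofs by Subramanian and Yang, and unpublished work of Yuan on a relative version. For $X=\sph$, Theorem \ref{D} is due to Lewis--May--McClure \cite{LMM82}, given \cite{Car84}. Our proof uses the isotropy reduction of \cite{Car84,CMP87,BR22}, the iterated Singer construction in the manner of \cite{AGM85}, and the d\'evissage of \cite[\S III.1]{NS18} and \cite{Nik26}. The additional ingredients are Lemma \ref{lem:rankone} and the observation that a connectivity estimate is enough.

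On the K--theoretic side, the closest result we know is Malkiewich's \cite[Thm.~8.2]{Mal17}, which identifies a composite through the coassembly map with the map in the classical Segal conjecture. Clausen--Mathew--Naumann--Noel \cite{CMNN24} prove descent for $p$--groups after telescopic localisation. There are also Atiyah--Segal theorems for group actions on schemes, see \cite{Kri12,CJ19}. None of these covers the unlocalised statements above. The statement usually called the Segal conjecture for $\THH$ concerns subgroups of the circle, and we do not assume it. Our $\underline{\THH}$ is formed pointwise on Mackey functors and differs from the equivariant $\THH$ of \cite{HR26}. Finally, the idea of studying $\TR$ with coefficients as a Taylor tower is due to Lindenstrauss--McCarthy \cite{LM12}.

\medskip
\textbf{Outline of paper.} We prove Theorem \ref{D} in \S\ref{sec:structure}. In \S\ref{sec:TR} we construct the two towers and determine their layers. We compare them in \S\ref{sec:compare}, obtaining Theorem \ref{A} and Corollary \ref{B}. Theorem \ref{C} is deduced in \S\ref{sec:K}.

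\section{The Segal conjecture with a structure group}\label{sec:structure}

From now on $G$ is a finite $p$--group unless stated otherwise. In \S\ref{sub:defect} we reduce Theorem \ref{D} to the vanishing of an exact functor $\Psi$. We show in \S\ref{sub:conn} that $\Psi(\Fp)$ is bounded below, and deduce the vanishing from the classical Segal conjecture in \S\ref{sub:vanish}.

\subsection{Basic setup}\label{sub:defect}

\begin{recollect}[Isotropy separation]\label{rec:isotropy}
For a finite group $\Gamma$ and $Z\in\Sp_\Gamma$, the spectrum $Z^\Gamma$ has a natural finite filtration with quotients $(\Phi^LZ)_{hW_\Gamma L}$, one for each conjugacy class of subgroups $L$. We have $\Phi^GZ=(\tEP\otimes Z)^G$, where $\mathcal{P}$ is the family of proper subgroups of $G$. Moreover $\tEP=S^{\infty V}$ for $V=V_G$ the reduced complex regular representation. For a spectrum $U$ with $G$--action, $U^{\tau G}$ is $\Phi^G$ of the associated Borel complete $G$--spectrum.
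\end{recollect}

\begin{cons}\label{cons:D}
Let $C$ be a cyclic $p$--group and $\Gamma=G\times C$. For $K\leq G$ and $\chi\colon K\to C$, write $K_\chi\leq\Gamma$ for the graph of $\chi$. View $X\in\Sp^{BC}$ as a free genuine $C$--spectrum, and put
\[Y(X)=\N_C^\Gamma X\in\Sp_\Gamma,\qquad D_G(X)=Y(X)^C\in\Sp_G.\]
By the double coset and diagonal formulas for the norm \cite{HHR16}, $\Phi^LY(X)$ vanishes unless $L=K_\chi$ is a graph, in which case it is $X^{\otimes[G:K]}$. The underlying spectrum with $G$--action of $D_G(X)$ is $(X^{\otimes G})_{hC}$, and the restriction of $D_G(X)$ to $H\leq G$ is $D_H(X^{\otimes[G:H]})$. The subgroups $G_\chi$ are normal and pairwise incomparable, so
\[\Phi^GD_G(X)\simeq\bigoplus_{\chi\colon G\to C}\big(\Phi^{G_\chi}Y(X)\big)_{hC}.\]
Each $\Phi^{G_\chi}Y(X)$ has underlying spectrum $X$. Hence \emph{$\Phi^GD_G$ preserves colimits and connectivity}. For a $C$--set $T$, the formula reads
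\begin{equation}\label{eq:sets}
\Phi^GD_G(\susp T)\simeq\bigoplus_{\chi\colon G\to C}\susp\big(\Map(G,T)^{G_\chi}\big)_{hC}\simeq\bigoplus_{\chi\colon G\to C}\susp T_{hC}.
\end{equation}
\end{cons}

\begin{thm}\label{thm:structure}
If $X\in\Sp^{BC}$ is bounded below, then $D_G(X)/p$ is Borel complete. In particular, the natural map $\Phi^GD_G(X)\to((X^{\otimes G})_{hC})^{\tau G}$ is a $p$--adic equivalence.
\end{thm}

The proof occupies the rest of this section. For $G\neq1$, set
\[\Psi(X)=F(\tEP,D_G(X))^G\simeq\lim_n\,(S^{-nV}\otimes Y(X))^\Gamma.\]

\begin{obs}\label{obs:reduce}
It suffices to show that $\Psi(X)/p=0$ for all $G\neq1$ and all bounded below $X$. Indeed, by induction on $|G|$, the fibre $Z$ of $D_G(X)/p\to F(EG_+,D_G(X)/p)$ restricts to zero on proper subgroups, so $Z\simeq F(\tEP,Z)$. Since $F(\tEP,-)$ kills Borel complete spectra, we get $Z^G\simeq\Psi(X)/p$.
\end{obs}

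\begin{lem}\label{lem:Psi}
The functor $\Psi$ is exact, and $\Psi(X)\simeq\lim_m\Psi(\tau_{\leq m}X)$ for bounded below $X$. Moreover, $\Psi(X)$ has a finite filtration with quotients
\[\Theta_L(X)=\lim_n\,\big(S^{-nV_{G/K}}\otimes\Phi^LY(X)\big)_{h\Gamma/L},\]
where $L=K_\chi$ runs through the graphs that are normal in $\Gamma$.
\end{lem}
\begin{proof}
A cofibre sequence $X'\to X\to X''$ induces the usual cubical filtration of $Y(X)$, with first stage $Y(X')$ and last quotient $Y(X'')$. The other quotients are sums of spectra induced from subgroups $H\times C$, where $H$ stabilises a nonempty proper subset of $G$. Such an $H$ is proper, so $F(\tEP,-)$ kills these quotients. This proves exactness.

For fixed $n$, the connectivity of $(S^{-nV}\otimes Y(X))^\Gamma\to(S^{-nV}\otimes Y(\tau_{\leq m}X))^\Gamma$ tends to infinity with $m$, by Recollections \ref{rec:isotropy}. This gives the second claim.

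Isotropy separation also filters $\Psi(X)$ with quotients $\lim_n(S^{-nV^L}\otimes\Phi^LY(X))_{hW_\Gamma L}$. If $L$ is not normal, its normaliser is $H\times C$ with $H$ proper. Then $V^H\neq0$, so the transition maps are null and the limit vanishes. If $L=K_\chi$ is normal, then $V^L=V_{G/K}$.
\end{proof}

\subsection{A connectivity estimate}\label{sub:conn}

Cohomology has $\Fp$--coefficients, and $\sA$ is the Steenrod algebra. We call a spectrum of \emph{finite type} if it is bounded below and its cohomology is finite in each degree. We call an $\sA$--module $M$ \emph{$c$--connective} if $\Ext^{s,t}_{\sA}(M,\Fp)=0$ for $t-s<c$. This property is closed under extensions.

\begin{recollect}\label{rec:singer}
We will use the following results.
\begin{enumerate}
\item For a tower $\{Z_n\}$ of spectra of finite type, there is a strongly convergent spectral sequence from $\Ext_{\sA}(\colim_nH^*Z_n,\Fp)$ to $\pi_*(\lim_nZ_n)^{\wedge}_p$; see \cite[Prop.~7.1]{CMP87} and \cite[\S2.1]{LNR12}. For a tower $(S^{-nV}\otimes U)_{h\Gamma}$, the colimit is the localisation of $H^*(U_{h\Gamma})$ at the Euler class of $V$. Its $\sA$--action is determined by the Cartan formula.
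\item Let $t\in H^2(BC_p)$ be a generator. For $U$ of finite type, there is a natural $\sA$--linear isomorphism $H^*((U^{\otimes p})_{hC_p})[t^{-1}]\cong\Sigma^{-1}R_+(H^*U)$, where $R_+$ is the Singer construction \cite{LNR12}. The functor $R_+$ preserves filtered colimits.
\item For every $\sA$--module $M$, we have $\Ext_{\sA}(R_+M,\Fp)\cong\Ext_{\sA}(M,\Fp)$ \cite[Thm.~1.3]{AGM85}.
\end{enumerate}
\end{recollect}

\begin{lem}\label{lem:rankone}
Let $B$ be a finite abelian $p$--group and $U$ a spectrum of finite type with $B$--action. Then the $\sA$--module $H^*((U^{\otimes p})_{h(B\times C_p)})[t^{-1}]$ has a finite filtration, natural in $U$, all of whose quotients are naturally isomorphic to $\Sigma^{-1}R_+H^*(U_{hB})$.
\end{lem}
\begin{proof}
The diagonal inclusion $B\times C_p\leq B\wr C_p$ induces a map of localised group cohomology rings
\[\sR=H^*(B\wr C_p)[t^{-1}]\longrightarrow\sS=H^*(B\times C_p)[t^{-1}].\]
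We claim that $\sS$ has a finite filtration by $\sA$--stable $\sR$--submodules whose quotients are isomorphic to $\sR$, compatibly with both actions.

Put $\widehat{H}=H^*(C_p)[t^{-1}]$, and let $u$ be a generator of $H^1(C_p)$. By Steenrod's computation, $\sR$ is free over $\widehat{H}$ on the total powers $P(b)$ of a basis of $H^*(B)$. Thus $\sR$ and $\sS$ both take products of groups $B$ to tensor products over $\widehat{H}$, and we may assume that $B$ is cyclic and nontrivial.

Choose an embedding $\chi\colon C_p\to B$. Let $\sigma$ be the automorphism of $\sS$ induced by $(b,g)\mapsto(b\chi(g),g)$. It is $\sA$--linear. It is also $\sR$--linear, because it is realised in $B\wr C_p$ by conjugation with an element $(1,c,\dots,c^{p-1})$, where $c$ has order $p$.

Let $x\in H^1(B)$ and $y\in H^2(B)$ be generators. If $B=C_2$, put $z=x/u$, so that $\sS=\widehat{H}[z]$. The class $P(x)$ restricts to $u^2(z^2+z)$. Otherwise put $z=y/t$, so that $\sS=\widehat{H}[z]\otimes\Lambda(x)$. Up to units, $P(y)$ restricts to $z^p-z$, and $P(x)$ restricts to $x'=x-\varepsilon uz$ for some $\varepsilon\in\Fp$. Here $\varepsilon=0$ if $|B|>p$.

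In every case $\sS$ is free over $\sR$ on $1,z,\dots,z^{p-1}$, and after rescaling $y$ we have $\sigma z=z+1$. The span $\sS_i$ of $1,\dots,z^i$ is therefore the kernel of $(\sigma-1)^{i+1}$, and $(\sigma-1)^i$ induces an isomorphism $\sS_i/\sS_{i-1}\cong\sR$. This proves the claim.

Now $B\wr C_p$ is a $p$--group, so the permutation module on the cosets of $B\times C_p$ is a finite extension of trivial modules. It follows that, on cochains,
\[C^*\big((U^{\otimes p})_{h(B\wr C_p)}\big)\otimes_{C^*(B\wr C_p)}C^*(B\times C_p)\simeq C^*\big((U^{\otimes p})_{h(B\times C_p)}\big).\]
Invert $t$. Since $\sS$ is free over $\sR$, the module in the statement is
\[H^*\big((U^{\otimes p})_{h(B\wr C_p)}\big)[t^{-1}]\otimes_{\sR}\sS,\]
with $\sA$ acting by the Cartan formula. The first factor is $\Sigma^{-1}R_+H^*(U_{hB})$ by Recollections \ref{rec:singer}(2). The filtration of $\sS$ gives the result.
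\end{proof}

\begin{prop}\label{prop:bounded}
Give $\Fp$ the trivial $C$--action. Then $\Psi(\Fp)$ is bounded below.
\end{prop}
\begin{proof}
We show that each $\Theta_L(\Fp)$ is bounded below. Write $L=K_\chi$ and $Q=G/K$. The group $\widetilde{Q}=\Gamma/L$ is a central extension of $Q$ by $C$. It acts on $\Phi^LY(\Fp)=\Fp^{\otimes Q}$ through the permutation action of $Q$. The spectrum $\Theta_L(\Fp)$ is $p$--complete. By Recollections \ref{rec:singer}(1), it suffices to show that
\[M=H^*\big((\Fp^{\otimes Q})_{h\widetilde{Q}}\big)[e(V_Q)^{-1}]\]
is $c$--connective for some $c$.

If no elementary abelian subgroup of $\widetilde{Q}$ maps onto $Q$, then $e(V_Q)$ vanishes on all elementary abelian subgroups. It is then nilpotent by Quillen's theorem \cite{Qui71}, and $M=0$. Otherwise $Q\cong C_p^r$ and $\widetilde{Q}\cong Q\times C$. Write $M=M_r$ in this case. We prove by induction that $M_r$ is $(-r)$--connective. The module $M_0$ is concentrated in nonnegative degrees, which starts the induction.

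For $r>0$, write $Q=Q'\times C_p$. Put $B=Q'\times C$ and $U_n=S^{-nV_{Q'}}\otimes\Fp^{\otimes Q'}$. Since $V_Q=(V_{Q'}\otimes\mathbb{C}[C_p])\oplus V_{C_p}$, we have
\[M_r=\colim_nH^*\big((U_n^{\otimes p})_{h(B\times C_p)}\big)[t^{-1}],\qquad M_{r-1}=\colim_nH^*((U_n)_{hB}).\]
By Lemma \ref{lem:rankone}, $M_r$ is a finite extension of copies of $\Sigma^{-1}R_+M_{r-1}$. We conclude by Recollections \ref{rec:singer}(3).
\end{proof}

\subsection{Vanishing of the defect}\label{sub:vanish}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
By the tom Dieck splitting, $D_G(\sph)$ is a retract of $(\sph_\Gamma)^C$. So $D_G(\sph)/p$ is Borel complete by the Segal conjecture for $\Gamma$ \cite{Car84,LMM82}. Hence $\Psi(\sph/p)=0$.

Suppose that $\Psi(\Fp)\neq0$. By Proposition \ref{prop:bounded} it has a lowest nonzero homotopy group, say in degree $c$. The fibre of $\tau_{\leq m}(\sph/p)\to\Fp$ is a finite extension of spectra $\Sigma^i\Fp$ with $i\geq1$. By exactness, $\pi_c\Psi(\tau_{\leq m}(\sph/p))\cong\pi_c\Psi(\Fp)$ for every $m\geq 0$. By Lemma \ref{lem:Psi}, $\pi_c\Psi(\sph/p)$ surjects onto this nonzero group, which is a contradiction. Thus $\Psi(\Fp)=0$.

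Next let $U$ be any $\Fp$--vector space with trivial action, and consider the functors
\[F_{i,n}(U)=\pi_i(S^{-nV}\otimes Y(U))^\Gamma.\]
They commute with filtered colimits, and their cross effects of order greater than $|G|$ vanish. A natural transformation between them is therefore zero as soon as it is zero on $U_0=\Fp^{|G|}$. The groups $F_{i,n}(U_0)$ are finite by Recollections \ref{rec:isotropy}, and $\Psi(U_0)=0$. So the tower $\{F_{i,n}(U_0)\}_n$ is pro-zero for each $i$. The same then holds for every $U$, whence $\Psi(U)=0$.

Finally, let $X$ be bounded below. The homotopy groups of $X/p$ are $\Z/p^2[C]$--modules. Each is a finite extension of $\Fp$--vector spaces with trivial action. Lemma \ref{lem:Psi} now gives $\Psi(X)/p\simeq\Psi(X/p)=0$, and Observation \ref{obs:reduce} completes the proof.
\end{proof}

\section{Equivariant TR with coefficients}\label{sec:TR}

We recall $\TR$ with coefficients in \S\ref{sub:TR}. In \S\ref{sub:sectors} we compute the geometric fixed points of the topological Hochschild homology of a norm. In \S\ref{sub:towers} we combine this computation with Theorem \ref{thm:structure} to describe the two towers that we wish to compare.

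\subsection{Basic notions}\label{sub:TR}

\begin{recollect}[TR with coefficients]\label{rec:TR}
Following \cite{HNS24}, a \emph{laced category} $(\sC,M)$ is a small stable category with a colimit--preserving endofunctor $M$ of $\mathrm{Ind}(\sC)$. A morphism is an exact functor $f$ with a transformation $f_!M\to M'f_!$. Write $T_j(\sC,M)=\THH(\sC;M^{\circ j})$ for the trace of $M^{\circ j}$, with its $C_j$--action.

These spectra carry Frobenius maps that are natural in $(\sC,M)$. See \cite{LM12,CLMPZ20} for spectral categories and \cite{KMN23} for the polygonic formulation. The version for laced categories is due to Harpaz--Nikolaus--Saunier and is stated in \cite[Thm.~3.2]{Mat26}. One obtains a natural tower of spectra $\TR^n(\sC,M)$, which we index so that $\TR^{-1}=0$ and $\TR^0=T_1$. There are also natural ghost maps $\TR^n\to T_{p^n}$. When all $T_j$ are bounded below, the following hold.
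\begin{enumerate}
\item There are natural cofibre sequences $(T_{p^n})_{hC_{p^n}}\to\TR^n\to\TR^{n-1}$. On the first term, the ghost map is the transfer.
\item For $M=\id$, this is the usual tower $\THH(\sC)^{C_{p^n}}$, with limit $\TR(\sC)$. Modulo $p$, the spectrum $\TC(\sC)$ is naturally the fibre of $1-F$ on $\TR(\sC)$.
\item The unit $1\in\pi_0\TR^n(\Sp^\omega,\id)$ has ghost component $1\in\pi_0\sph$.
\end{enumerate}
\end{recollect}

\begin{nota}
A \emph{pair} $(R,M)$ consists of a ring spectrum and a bimodule, and determines a laced category with $\sC=\Perf(R)$. On pairs, $T_j$ is symmetric monoidal and commutes with sifted colimits of bimodules. For a spectrum $U$, we have $T_j(R,M\otimes U)\simeq T_j(R,M)\otimes U^{\otimes j}$.

We call a pair \emph{bounded} if every $T_j(R,M)$ is bounded below. We call a map of pairs a \emph{$T$--equivalence} if it induces an equivalence on every $T_j$.
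\end{nota}

\begin{cons}
For a finite $G$--set $S$, let $\Sp_G(S)$ be the category of $G$--spectra over $S$, so that $\Sp_G(G/H)=\Sp_H$. These categories form a Mackey functor of $\Sp_G$--module categories and compact--preserving functors, cf.\ \cite[Thm.~B]{Hil22}.

Let $A$ be a ring in $\Sp_G$ and $M$ a bimodule. Tensoring with $\mathrm{Mod}_A(\Sp_G)$ and its endofunctor $M\otimes_A-$ gives a Mackey functor of laced categories. Applying $T_j$ or $\TR^n$, we obtain genuine $G$--spectra $\underline{T}_j(A,M)$ and $\underline{\TR}^n(A,M)$.

We abbreviate $\N=\N^G$. The restriction of $(\N R,\N M)$ to $H\leq G$ is the $H$--norm of the pair $(R^{\otimes[G:H]},M^{\otimes[G:H]})$.
\end{cons}

\subsection{Geometric fixed points}\label{sub:sectors}

\begin{prop}\label{prop:sectors}
The spectrum $\Phi^G\underline{T}_j(\N R,\N M)$ has a finite filtration, natural in the pair $(R,M)$, with one quotient
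\[T_{jd}(R,M)_{hC_d}\]
for each character $\chi\colon G\to S^1$, where $d$ is the order of $\chi$. For $R=\sph$, the group $C_d$ acts on $T_{jd}=(M^{\otimes j})^{\otimes d}$ by cyclic permutation.
\end{prop}
\begin{proof}
Choose a maximal chain of families of subgroups of $G$. It filters the module categories of $\N R$ by isotropy. This filtration is preserved by restriction, induction and $\N M\otimes_{\N R}-$. Traces are additive in localisation sequences \cite[Thm.~3.4]{HSS17}, so we obtain a finite filtration of $\underline{T}_j$, indexed by the conjugacy classes of subgroups $K$.

Put $W=W_GK$, $B=\Phi^K\N R$ and $P=\Phi^K\N(M^{\otimes_Rj})$. At a finite $G$--set $S$, the quotient category for $K$ is the colimit of $\Perf(B)$ over the groupoid $(S^K)_{hW}$. Its endofunctor is given by $P$, and induction is pushforward in $S$. The trace of such a colimit is the colimit of the twisted traces over the free loop space, cf.\ \cite{CCRY22}. The corresponding quotient of $\underline{T}_j$ is thus, covariantly in $S$,
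\[S\longmapsto\Big(\bigoplus_{w\in W}\susp S^{\langle K,w\rangle}\otimes\THH(B;Pw)\Big)_{hW}.\]
Here $Pw$ is the bimodule $P$ twisted on one side by $w$.

To compute $\Phi^G$, we extend this functor by colimits to $G$--spaces and evaluate it on $\tEP$. Only the terms with $\langle K,w\rangle=G$ survive. Thus $K$ is normal, and $W$ is cyclic with generator $w$, say of order $d$. Such pairs $(K,w)$ correspond to the characters $\chi$ of order $d$, via $K=\ker\chi$ and $\chi(w)=e^{2\pi i/d}$.

In this case $B=R^{\otimes W}$ and $P=(M^{\otimes_Rj})^{\otimes W}$, with the permutation action. The cyclic bar construction for $\THH(B;Pw)$ is the diagonal of the $d$--fold multisimplicial bar construction for $\THH(R;M^{\otimes_Rjd})$. This identifies the quotient.
\end{proof}

Apply this to all subgroups of $G$ and use Recollections \ref{rec:isotropy}. We see that, for a bounded pair, all fixed points of $\underline{T}_j(\N R,\N M)$ are bounded below. So Recollections \ref{rec:TR} applies to them.

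\subsection{The geometric tower and the Borel tower}\label{sub:towers}

\begin{nota}
Let $G\neq1$. For a bounded pair $(R,M)$, Borel completion gives a map of towers
\[\gamma_n\colon\ \sG_n(R,M)=\Phi^G\underline{\TR}^n(\N R,\N M)\longrightarrow\sB_n(R,M)=\TR^n(R^{\otimes G},M^{\otimes G})^{\tau G}.\]
We write $P_k$ for Goodwillie's $k$--excisive approximation in the variable $M$ \cite{Goo03}. The value $P_kF(R,M)$ is a sequential colimit of finite limits of spectra $F(R,M\otimes U)$ with $U$ finite. So it makes sense for functors defined on bounded pairs. It commutes with colimits in $F$.
\end{nota}

\begin{obs}\label{obs:layers}
Put $k=p^n$.
\begin{enumerate}
\item The fibre of $\sG_n\to\sG_{n-1}$ is $(\Phi^G\underline{T}_k(\N R,\N M))_{hC_k}$. By Proposition \ref{prop:sectors}, it is $k|G|$--excisive. Its Goodwillie layers lie in the $p$--power degrees between $k$ and $k|G|$.
\item The fibre of $\sB_n\to\sB_{n-1}$ is $\Lambda_n=((T_k(R,M)^{\otimes G})_{hC_k})^{\tau G}$. By Theorem \ref{thm:structure}, there is a natural $p$--adic equivalence
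\[\Phi^GD_G(T_k(R,M))\longrightarrow\Lambda_n(R,M).\]
So $\Lambda_n/p$ is $k$--homogeneous, and $\sB_n\to P_k\sB_n$ is a $p$--adic equivalence.
\end{enumerate}
\end{obs}

The degrees do not match, so we cannot expect $\gamma_n$ to be an equivalence. We truncate instead.

\begin{defn}
A bounded pair is \emph{good} if $P_{p^n}\gamma_n$ is a $p$--adic equivalence on it for every $n$.
\end{defn}

\begin{lem}\label{lem:pro}
For a good pair, $\{\pi_i(\sG_n/p)\}_n\to\{\pi_i(\sB_n/p)\}_n$ is a pro-isomorphism for every $i$.
\end{lem}
\begin{proof}
Let $|G|=p^a$. Since $\sG_n$ is $p^{n+a}$--excisive, the map $\sG_{n+a}\to\sG_n$ factors canonically through $P_{p^{n+a}}\sG_{n+a}$. So the towers $\{\sG_n\}$ and $\{P_{p^n}\sG_n\}$ are interleaved. For a good pair, the second tower agrees with $\{\sB_n\}$ modulo $p$.
\end{proof}

\begin{lem}\label{lem:colimits}
The source of a $T$--equivalence of bounded pairs is good if and only if its target is. Moreover, suppose that a diagram of good pairs $(R_\alpha,M_\alpha)$ maps to a bounded pair $(R,M)$, and that $\colim_\alpha T_j(R_\alpha,M_\alpha)\simeq T_j(R,M)$ for all $j$. Then $(R,M)$ is good.
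\end{lem}
\begin{proof}
By Proposition \ref{prop:sectors} and Observation \ref{obs:layers}, the restrictions of $\sG_n$ and $\sB_n/p$ to bounded pairs are naturally built from the $T_j$ by finite extensions and colimit--preserving functors. They therefore invert $T$--equivalences and take the given cocone to a colimit diagram. Both hypotheses persist when the bimodules are tensored with a finite spectrum. So the same conclusions hold for $P_{p^n}\sG_n$ and $P_{p^n}\sB_n/p$.
\end{proof}

Note that the lemma does not require a lower bound that is uniform in $\alpha$. This is what will allow us to treat nonconnective rings.

\section{The completion theorem for TC}\label{sec:compare}

We show that pairs over the sphere are good in \S\ref{sub:sphere}, and pass to general rings in \S\ref{sub:rings}. Theorem \ref{A} and Corollary \ref{B} follow in \S\ref{sub:main}.

\subsection{The case of the sphere}\label{sub:sphere}

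Here we regard $\sG_n(\sph,-)$ and $\sB_n(\sph,-)$ as functors on finite spectra. We write $\partial_kF$ for the multilinearised $k$--th cross effect of $F$, evaluated at $(\sph,\dots,\sph)$. Fix $n$, and put
\[k=p^n,\qquad C=C_k,\qquad r=|\Hom(G,C)|\cdot(k-1)!.\]

\begin{lem}\label{lem:rank}
The spectra $\partial_k\sG_n$ and $\partial_k\sB_n$ are both $p$--adically equivalent to $\sph^{\oplus r}$.
\end{lem}
\begin{proof}
By Observation \ref{obs:layers}(2), $\partial_k\sB_n$ is $p$--adically $\Phi^GD_G(\susp\Sigma_k)$, with $C$ acting freely on $\Sigma_k$. This is $\sph^{\oplus r}$ by \eqref{eq:sets}.

For $\sG_n$, write $k=jd$, and let $a_d$ be the number of characters of $G$ of order $d$. By Proposition \ref{prop:sectors}, $\partial_k\Phi^G\underline{T}_j$ is a finite extension of $a_d$ copies of $\susp(\Sigma_k/C_d)$. It is therefore a sum of $a_dk!/d$ copies of $\sph$.

We claim that its $C_j$--action is induced from the trivial group. Decompose
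\[\N(M_1\oplus\dots\oplus M_k)=\bigoplus_JN_J\]
into cross effects, where $J$ runs over the nonempty subsets of $\{1,\dots,k\}$. The $k$--th cross effect of $\underline{T}_j$ is the sum of the traces of $N_{J_1}\otimes\dots\otimes N_{J_j}$, over all tuples $(J_1,\dots,J_j)$ that cover $\{1,\dots,k\}$. The group $C_j$ rotates the tuples.

If two members of a tuple contain $i$, then the summand is, in the variable $M_i$, the diagonal of a functor that is reduced in two variables. Its linearisation vanishes by \cite[Lem.~3.1]{Goo03}. The remaining tuples are ordered partitions, and $C_j$ permutes them freely. This proves the claim.

Hence $(\partial_k\Phi^G\underline{T}_j)_{hC_j}$ is a sum of $a_d(k-1)!$ copies of $\sph$. The spectrum $\partial_k\sG_n$ is a finite extension of these spectra, and $\sum_{d\mid k}a_d=|\Hom(G,C)|$.
\end{proof}

It is now enough to construct sufficiently many classes in $\pi_0$. They come from labelled cycles that are rotated by $G$.

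\begin{lem}\label{lem:necklace}
Let $M=\susp Z$ for a finite set $Z$. The image of $\pi_0(\Lambda_n/p)\to\pi_0(\sB_n/p)$ is contained in the image of $\pi_0\sG_n$.
\end{lem}
\begin{proof}
Put $\Omega=\Map(G,Z)$, so that $\N M=\susp\Omega$ and
\[\Lambda_n=\big(\susp\Map(C,\Omega)_{hC}\big)^{\tau G}.\]
Let $\Gamma=G\times C$. For $\chi\colon G\to C$, consider the $\Gamma$--set $P=\Gamma/G_\chi$. The group $C$ acts freely and transitively on $P$, so $\susp P_{hC}=\sph$ with trivial $G$--action. A $\Gamma$--map $y\colon P\to\Map(C,\Omega)$ thus induces $y_*\colon\sph^{\tau G}\to\Lambda_n$. By \eqref{eq:sets}, the classes $y_*(1)$ span $\pi_0(\Lambda_n/p)$ as $\chi$ and $y$ vary.

Fix $y$. Let $\ell\colon P\to\Omega$ be the adjoint $G$--map, and let $\sigma$ be the generator of $C$. Consider the laced functors
\[(\Sp^\omega,\id)\longrightarrow(\Sp_G(P)^\omega,\sigma_!)\longrightarrow(\Sp_G^\omega,\susp\Omega\otimes-).\]
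The first takes a spectrum to the constant family. The second is pushforward along $\pi\colon P\to\ast$. Its lacing is
\[\pi_!\sigma_!=q_!\ell_!\longrightarrow q_!q^*q_!\ell_!=\susp\Omega\otimes\pi_!,\]
where $q\colon\Omega\to\ast$. This laced functor is $\Sp_G$--linear, so it is compatible with passage to underlying categories with $G$--action.

On underlying categories, the second functor is the stabilisation of a $G$--map of directed graphs. Its source is the cycle with vertices $P$ and edges $a\to\sigma a$. Its target has one vertex and edge set $\Omega$, and the edge starting at $a$ is sent to $\ell(a)$.

For a finite directed graph, $T_j$ is the suspension spectrum of the set of closed paths of length $j$, naturally in the graph. For the cycle we find $T_j=0$ for $j<k$, and $T_k=\susp P$. Hence its $\TR^n$ is $\susp P_{hC}=\sph$. The map from this spectrum to $\TR^n(\sph,\susp\Omega)$ is $G$--equivariantly $y$, followed by the inclusion of the top layer.

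Let $v\in\pi_0\sph^{hG}$ be the image of $1\in\pi_0\TR^n(\Sp^\omega,\id)$ under the first functor. The ghost component of its underlying class is the trace of the identity of the constant family. This is $\sum_{a\in P}[a]\in\pi_0\susp P$, which is also the transfer of the generator of $\pi_0\susp P_{hC}$. So $v$ has underlying degree one, and is therefore a unit of $\pi_0\sph^{hG}$. Its image in $\pi_0(\sph^{\tau G}/p)=\Fp$ is nonzero.

Thus the image of $1$ in $\pi_0\sG_n$ maps to a nonzero multiple of the image of $y_*(1)$ in $\pi_0(\sB_n/p)$.
\end{proof}

\begin{prop}\label{prop:sphere}
The pair $(\sph,M)$ is good for every finite spectrum $M$.
\end{prop}
\begin{proof}
Take $|Z|=k$. For any functor $F$, the cross effect $\mathrm{cr}_kF(\sph,\dots,\sph)$ is a retract of $F(\susp Z)$, naturally in $F$. By Observation \ref{obs:layers}(2), the maps
\[\mathrm{cr}_k\Lambda_n\longrightarrow\mathrm{cr}_k\sB_n\longrightarrow\partial_k\sB_n\]
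are $p$--adic equivalences. So Lemma \ref{lem:necklace} shows that $\pi_0\mathrm{cr}_k\sG_n\to\pi_0(\partial_k\sB_n/p)$ is surjective. This map factors through $\pi_0\partial_k\sG_n$. By Lemma \ref{lem:rank}, $\partial_k\gamma_n$ is then a $p$--adic equivalence.

This holds for every $n$. By Observation \ref{obs:layers}, we have $\partial_{p^i}\gamma_n\simeq\partial_{p^i}\gamma_i$ modulo $p$ for $i\leq n$. Both sides have zero derivatives modulo $p$ in degrees that are not powers of $p$. So $\gamma_n/p$ is an equivalence on all Goodwillie layers of degree at most $p^n$.
\end{proof}

\subsection{Passage to arbitrary rings}\label{sub:rings}

\begin{prop}\label{prop:connective}
If $R$ is connective and $M$ is bounded below, then $(R,M)$ is good.
\end{prop}
\begin{proof}
All such pairs are bounded, so we may use Lemma \ref{lem:colimits} freely. A bounded below spectrum $U$ is a filtered colimit of finite spectra. So $(\sph,U)$ is good by Proposition \ref{prop:sphere}.

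The unit of $R$ gives a map of pairs $(\sph,R\otimes U)\to(R,R\otimes U\otimes R)$. It identifies $T_j$ of both sides with $(R\otimes U)^{\otimes j}$. So free bimodules on bounded below spectra give good pairs. Finally, $M$ is the geometric realisation of its bar resolution by such free bimodules.
\end{proof}

For the last step we present $R$, up to Morita equivalence, as a localisation of a connective ring. This is a variant of the directed resolutions used by Efimov in \cite{Efi25}.

\begin{prop}\label{prop:general}
If $\THH(R)$ is bounded below, then $(R,R)$ is good.
\end{prop}
\begin{proof}
Consider the nonunital matrix ring
\[E=\bigoplus_{i,j\in\Z}\mathrm{map}_R(\Sigma^jR,\Sigma^iR),\]
with diagonal idempotents $e_j$, and its connective cover $W=\tau_{\geq0}E$. Write $(-)^+$ for unitalisation. Using $R=e_0Ee_0$, we obtain maps of pairs
\[(R,R)\longleftarrow(R^+,R)\longrightarrow(E^+,E)\longleftarrow(W^+,E).\]
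We claim that all three are $T$--equivalences.

For the first, this holds because $R^+\simeq\sph\times R$. For the second, it follows from cyclic invariance of $\THH$, since $e_0E\otimes_{E^+}Ee_0\simeq R$ and $Ee_0\otimes_{R^+}e_0E\simeq E$.

For the third, note that $e_jEe_{j-1}\simeq\Sigma R$ contains a canonical class of degree one. Right multiplication by it is an equivalence $\Sigma Ee_j\simeq Ee_{j-1}$. These classes lie in $W$, and they identify $\Sigma^{-m}We_{j-m}$ with $\tau_{\geq-m}(Ee_j)$. Therefore
\[Ee_j\simeq\colim\big(We_j\to\Sigma^{-1}We_{j-1}\to\Sigma^{-2}We_{j-2}\to\cdots\big)\]
as left $W^+$--modules. The functor $E\otimes_{W^+}-$ takes every map in this sequence to an equivalence. It follows that $E\otimes_{W^+}E\to E\otimes_{E^+}E\simeq E$ is an equivalence. Cyclic invariance then gives
\[\THH(W^+;E)\simeq\THH(W^+;E\otimes_{E^+}E)\simeq\THH(E^+;E\otimes_{W^+}E)\simeq\THH(E^+;E).\]
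All tensor powers of $E$ over either ring are equivalent to $E$, so the claim follows.

In particular $T_j(W^+,E)\simeq\THH(R)$, so the pair $(W^+,E)$ is bounded. It is the filtered colimit of the pairs $(W^+,\tau_{\geq-m}E)$, which are good by Proposition \ref{prop:connective}. Lemma \ref{lem:colimits} shows that $(W^+,E)$ is good, and hence so is $(R,R)$.
\end{proof}

\subsection{The main theorems}\label{sub:main}

\begin{thm}\label{thm:main}
Let $G$ be a finite $p$--group and let $\THH(R)$ be bounded below. Then the maps
\[\TR(\Perf_G(\N R))\to\TR(R^{\otimes G})^{hG},\qquad\TC(\Perf_G(\N R))\to\TC(R^{\otimes G})^{hG}\]
are $p$--adic equivalences.
\end{thm}
\begin{proof}
Let $F_n$ be the fibre of the map from $\underline{\TR}^n(\N R,\N R)/p$ to its Borel completion. Its underlying spectrum is zero.

For $1\neq H\leq G$, the spectrum $\Phi^HF_n$ is the fibre of $\gamma_n/p$ for the group $H$ and the pair $(R',R')$, where $R'=R^{\otimes[G:H]}$. By Proposition \ref{prop:general} and Lemma \ref{lem:pro}, the tower $\{\pi_i\Phi^HF_n\}_n$ is pro-zero for each $i$. By Observation \ref{obs:layers}, the source and target of $\gamma_n/p$ are built from $\THH(R')/p$ by homotopy orbits and extensions. So the spectra $\Phi^HF_n$ are bounded below uniformly in $n$.

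The homotopy orbit spectral sequence now shows that $\{\pi_i(\Phi^HF_n)_{hW_GH}\}_n$ is pro-zero. By Recollections \ref{rec:isotropy}, so is $\{\pi_iF_n^G\}_n$. Thus $\lim_nF_n^G=0$, which is the statement for $\TR$. Taking fibres of $1-F$ gives the statement for $\TC$.
\end{proof}

\begin{thm}\label{thm:allgroups}
Let $G$ be any finite group and let $\THH(R)$ be bounded below. Then $\underline{\TC}(\N R)^{\wedge}_I\to F(EG_+,\underline{\TC}(\N R))$ is an equivalence.
\end{thm}
\begin{proof}
Let $Z$ be the fibre of the map from $\underline{\TC}(\N R)$ to its Borel completion. Borel complete spectra are $I$--complete. So it suffices to show that $Z/(a_1,\dots,a_s)=0$ for generators $a_i$ of $I$. We check this on each $\Phi^H$, where the $a_i$ act by integers.

We have $\Phi^1Z=0$. If the order of $H$ is not a prime power, these integers generate the unit ideal \cite{Dre69}. If $H$ is a nontrivial $p$--group, they generate an ideal $(p^m)$. In that case $\Phi^HZ/p=0$, by Theorem \ref{thm:main} applied to the subgroups of $H$ and to tensor powers of $R$.
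\end{proof}

\begin{cor}\label{cor:tate}
Let $G$ be a nontrivial finite $p$--group and let $\THH(R)$ be bounded below. After $p$--completion, $\TC(R^{\otimes G})^{\tau G}$ has a finite filtration whose quotients are $\TC(R)$ and $|G^{\mathrm{ab}}|-1$ copies of $\Sigma\THH(R)_{hS^1}$.
\end{cor}
\begin{proof}
We work $p$--adically. By Theorem \ref{thm:main}, the spectrum in question is $\Phi^G\underline{\TC}(\N R)$. The functor $\TC/p$ preserves colimits of uniformly bounded below cyclotomic spectra \cite[\S2]{CMM21}. So this spectrum is $\TC$ of the cyclotomic spectrum $\Phi^G\underline{\THH}(\N R)$.

The isotropy filtration from the proof of Proposition \ref{prop:sectors} comes from localisation sequences, so it is a filtration of cyclotomic spectra. Its quotient for $K=G$ is $\THH(R)$. Suppose that $W=G/K$ is cyclic of order $d>1$. The quotient $X$ for $K$ is obtained from $\THH(R^{\otimes W}\rtimes W)$ by collapsing the summands indexed by the non-generators of $W$.

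The Frobenius takes the summand of $w$ to the Tate construction of the summand of $w^p$, so it is null on $X$. The formula of \cite{NS18} then gives $\TC(X)\simeq\Sigma X_{hS^1}$. By edgewise subdivision, the summand of a generator $w$ is $\THH(R)_{hC_d}$ with its residual circle action. Its circle orbits are $\THH(R)_{hS^1}$.
\end{proof}

\section{The completion theorem for algebraic K--theory}\label{sec:K}

Write $\Kinv=\fib(\K\to\TC)$. For a connective ring spectrum $\Lambda$, we have $\Kinv(\Lambda)\simeq\Kinv(\pi_0\Lambda)$ by \cite{DGM13}. We bound $\Kinv$ of crossed products in \S\ref{sub:crossed}, and prove Theorem \ref{C} in \S\ref{sub:K}.

\subsection{Crossed products in characteristic $p$}\label{sub:crossed}

In this subsection we use nonconnective K--theory, which does not affect $\Kinv/p$ in positive degrees. Then $\Kinv$ is localising. By \cite{LT19}, it is also invariant under nilpotent extensions of discrete rings, and it takes Milnor squares to pullbacks.

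\begin{lem}\label{lem:crossed}
Let $\delta\geq1$. Let a finite $p$--group $W$ act on a finitely generated commutative $\Z/p^m$--algebra $A$ of dimension at most $\delta$. Then $\pi_i(\Kinv(A\rtimes W)/p)=0$ for $i\geq\delta$.
\end{lem}
\begin{proof}
For trivial $W$, this follows from \cite[Thm.~C]{CMM21}, since every residue field $\kappa$ of $A$ satisfies $[\kappa:\kappa^p]\leq p^\delta$.

In general we use noetherian induction on invariant ideals. We may assume that $A$ is reduced and nonzero. The ring $B=A^W$ is finitely generated, and $A$ is finite over it. Let $\mathfrak{p}$ be a minimal prime of $B$. Then $A_{\mathfrak{p}}$ is a product of fields, which $W$ permutes transitively. So $A_{\mathfrak{p}}\rtimes W$ is a matrix ring over $L\rtimes D$, where $L$ is one of these fields and $D$ is its stabiliser.

The kernel of the action of $D$ on $L$ is a $p$--group, and $L$ has characteristic $p$. Its augmentation ideal therefore generates a nilpotent ideal of $L\rtimes D$, with quotient $\mathrm{End}_{B_{\mathfrak{p}}}(L)$. Spreading out, we find $0\neq f\in B$ and a surjection
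\[(A\rtimes W)[f^{-1}]\longrightarrow M_s(B[f^{-1}])\]
with nilpotent kernel.

For a finite $B$--algebra $\Lambda$, put $J(\Lambda)=\fib(\Kinv(\Lambda)\to\Kinv(\Lambda/f))$. The functor $J$ inverts the following two kinds of maps.
\begin{itemize}
\item Inclusions $\Lambda\subseteq\Lambda'$ with $f^a\Lambda'\subseteq\Lambda$ for some $a\geq 1$. This follows from nil-invariance and excision for the common ideal $f^a\Lambda'$.
\item Surjections $\Lambda\to\Lambda/\mathfrak{a}$ with $\mathfrak{a}[f^{-1}]$ nilpotent. Indeed, $\mathfrak{a}\cap f\Lambda$ is then nilpotent. The quotient by it is the pullback of $\Lambda/\mathfrak{a}$ and $\Lambda/f$ over $\Lambda/(\mathfrak{a},f)$.
\end{itemize}
Let $\Lambda'$ and $\Lambda''$ be the images of $A\rtimes W$ and $M_s(B)$ in $M_s(B[f^{-1}])$. The zigzag
\[A\rtimes W\to\Lambda'\leftarrow\Lambda'\cap\Lambda''\to\Lambda''\leftarrow M_s(B)\]
gives $J(A\rtimes W)\simeq J(B)$. This has the required vanishing by the commutative case. So does $\Kinv((A/f)\rtimes W)$, by induction.
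\end{proof}

\subsection{The homotopy limit problem}\label{sub:K}

We return to connective K--theory. For a ring $A$ in $\Sp_G$, write $A^e$ for its underlying ring spectrum.

\begin{thm}\label{thm:K}
Let $G$ be a finite $p$--group and $R$ a connective ring spectrum. Consider the map $\gamma\colon\K(\Perf_G(A))\to\K(A^e)^{hG}$.
\begin{enumerate}
\item If $\pi_0R/p$ is finite and $A=(\N R)^{\wedge}_p$, then $\gamma$ is an isomorphism on $\pi_i(-;\Z_p)$ for $i\geq0$.
\item If $\pi_0R$ is a finitely generated commutative $\Z/p^m$--algebra of dimension $d$ and $A=\N R$, then $\gamma$ is an isomorphism on $\pi_i(-;\Z/p)$ for $i>\max(d|G|,1)$.
\end{enumerate}
\end{thm}
\begin{proof}
We have $\Perf_G(A)=\Perf(\Lambda)$, where $\Lambda$ is the endomorphism ring of $\bigoplus_HA\otimes G/H_+$. As a spectrum, $\Lambda$ is a finite sum of fixed point spectra $A^H$, so it is connective. Completing $\N R$ at $p$ changes $\Lambda$ and $A^e$ by $p$--adic equivalences, so it does not change $\TC/p$. In both cases, Theorem \ref{thm:main} therefore identifies the fibre of $\gamma$, $p$--adically, with the fibre of
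\begin{equation}\label{eq:inv}
\Kinv(\Lambda)\longrightarrow\Kinv(A^e)^{hG}.
\end{equation}

In case (1), the groups $\pi_0(\N R)^H/p$ are finite by Recollections \ref{rec:isotropy}. So $\pi_0\Lambda$ and $\pi_0A^e$ are finite $\Z_p$--algebras. For such rings, $\K_i(-;\Z_p)\cong\TC_i(-;\Z_p)$ for $i\geq0$, by \cite[Thm.~A]{HM97}. The $p$--completions of both terms in \eqref{eq:inv} thus lie in degrees at most $-2$, and so does their fibre. This proves (1).

In case (2), isotropy separation filters $\Perf_G(\N R)$ with quotients $\Perf(R^{\otimes G/H}\rtimes W_GH)$. On $\pi_0$ these are crossed products as in Lemma \ref{lem:crossed}, with $\delta=\max(d|G|,1)$. So both terms in \eqref{eq:inv}, and hence their fibre, vanish modulo $p$ in degrees at least $\delta$. This proves (2).
\end{proof}

\begin{cor}\label{cor:sphere}
For every finite $p$--group $G$, there is an equivalence
\[\tau_{\geq0}\,F\big(BG_+,\K(\sph^{\wedge}_p)^{\wedge}_p\big)\simeq\bigoplus_{(H)\leq G}\K\big(\sph^{\wedge}_p[W_GH]\big)^{\wedge}_p.\]
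\end{cor}
\begin{proof}
Apply Theorem \ref{thm:K}(1) to $R=\sph$, so that $A=\sph_G\otimes\sph^{\wedge}_p$. The isotropy filtration of $\Perf_G(A)$ has quotients $\Perf(\sph^{\wedge}_p[W_GH])$. Each quotient functor has a section, determined by the object $A\otimes G/H_+$ with its $W_GH$--action. So the filtration splits on K--theory.
\end{proof}

The map $\gamma$ factors through the Swan K--theory $\K(\Perf(A^e)^{hG})$, on which \cite{Hil22} constructs multiplicative norms. This gives one more consequence.

\begin{cor}
In both cases of Theorem \ref{thm:K}, the coassembly map $\K(\Perf(A^e)^{hG})\to\K(A^e)^{hG}$ is split surjective on the homotopy groups specified there.
\end{cor}

\begin{rmk}\label{rmk:sharp}
Let $G=C_p$, and let $A=\sph_G$ be the uncompleted sphere. Then the fibre of $\gamma/p$ is not bounded above.

To see this, note that \eqref{eq:inv} still applies. It identifies the fibre of $\gamma$, $p$--adically, with the fibre of $\Phi^G\underline{\K}^{\mathrm{inv}}(\sph_G)\to\Kinv(\Z)^{tG}$. The source has $\Kinv(\Z)$ as a retract. By the Lichtenbaum--Quillen theorems for $\Z$ and $\Z_p$ (see \cite[Ch.~VI]{Wei13}), the map $\Kinv(\Z)/p\to L_{K(1)}\Kinv(\Z)/p$ has bounded above fibre. Its target is nonzero, because for $i\geq1$ the group $\K_{4i-1}(\Z)$ is finite while $\K_{4i-1}(\Z_p;\Z_p)$ has rank one.

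On the other hand, Tate constructions of bounded above spectra are $K(1)$--acyclic, and so are those of $K(1)$--local spectra \cite{HS96}. Hence $\Kinv(\Z)^{tG}$ is $K(1)$--acyclic. The fibre of $\gamma/p$ is therefore not $K(1)$--acyclic, so it is not bounded above.
\end{rmk}

\end{document}
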